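\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cv}{\mathbf c}
\newcommand{\mm}{\mathbf m}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\vol}{\operatorname{vol}}

\title[Chern numbers of canonically polarised manifolds]{On the Chern numbers of a canonically polarised manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge 3$ we determine, up to a constant factor, how many systems of Chern numbers can occur among the canonically polarised structures of volume at most $v$ on one smooth manifold. This solves the oriented Hirzebruch problem on Chern numbers for varieties with ample canonical class.
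\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper measures how far the Chern numbers of a smooth projective variety with ample canonical class are from being determined by the underlying manifold.

In 1954 Hirzebruch asked which linear combinations of Chern numbers of projective manifolds are topological invariants \cite{Hir54}. Kotschick proved that the combinations preserved by orientation preserving diffeomorphisms are spanned by the Euler characteristic and the Pontryagin numbers \cite{Kot12}. He also asked whether the other Chern numbers are determined up to finite ambiguity \cite{Kot08}. Schreieder and Tasin showed that, from dimension four on, most of them are not \cite{ST16}. Both theorems are proved by means of projective bundles, which are uniruled.

Positivity of the canonical class changes the picture. Cascini and Tasin \cite{CT18} proved that a smooth projective threefold of general type satisfies
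$$\vol(X,K_X)\le 6b_2(X)+36b_3(X),$$
and deduced that only finitely many volumes occur on a given $6$-manifold. If $K_X$ is ample and $\dim X\le 4$, then the smooth manifold bounds all the Chern numbers \cite{Kot08}. The same holds in any dimension if $b_2=1$ \cite[Theorem 4.2.3]{Kol91}. These results lead to the following problem.

\begin{question}\label{q}
Which functions of the Chern numbers are smooth invariants of varieties with ample canonical class? How large is the ambiguity in the remaining ones?
\end{question}

The closest earlier work concerns complete intersections. Libgober and Wood used a counting argument to find large sets of diffeomorphic ones, and conjectured that diffeomorphic three-dimensional complete intersections can have different first Chern classes \cite{LW82}. Examples were found by Wang and Du \cite{WD}. Wang, Yu and Wang \cite{WYW} deduced that no non-trivial combination of $c_1^3$ and $c_1c_2$ is invariant, and gave a pair of diffeomorphic fivefolds with different Hodge numbers.

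\medskip

By a \emph{canonically polarised structure} on a closed oriented smooth $2n$-manifold $M$ we mean a smooth projective variety $X$, with $K_X$ ample, which admits an orientation preserving diffeomorphism to $M$. Its \emph{Chern vector} $\cv(X)\in\Z^{p(n)}$ is the list of all its Chern numbers, where $p(n)$ is the number of partitions of $n$. Let $\Ch(M,v)$ be the set of Chern vectors of the canonically polarised structures $X$ on $M$ with $K_X^n\le v$. The Euler and Pontryagin numbers of $M$ confine this set to an affine space of dimension
$$\delta=\delta(n)=\begin{cases}p(n)-1&\text{if $n$ is odd,}\\ p(n)-1-p(n/2)&\text{if $n$ is even.}\end{cases}$$

Our main result says that a single manifold can account for a positive proportion of all the integral points of size $O(v)$ in this affine space. We write $b(M)$ for the sum of the Betti numbers of $M$.

\begin{theorem}\label{t_main}
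Let $n\ge 3$. There exist a constant $C>0$ and linearly independent vectors $w_1,\dots,w_\delta\in\Z^{p(n)}$ with the following properties.
\begin{enumerate}
\item For every $k\ge 1$ there is a simply connected closed oriented $2n$-manifold $M_k$, with $b(M_k)\le Ck$, which carries canonically polarised structures $X_a$, indexed by $a\in\{0,\dots,k\}^\delta$, such that
$$\cv(X_a)=\cv(X_0)+\sum_{i=1}^\delta a_iw_i\qquad\text{and}\qquad K_{X_a}^n\le Ck.$$
\item For all sufficiently large $v$,
$$C^{-1}v^{\delta}\le\max_M|\Ch(M,v)|\le Cv^\delta,$$
where $M$ runs through all closed oriented smooth $2n$-manifolds.
\end{enumerate}
\end{theorem}

The upper bound is a direct consequence of the inequalities of Du and Sun \cite{DS}, so the content of the theorem is the construction. The same construction answers the first half of Question \ref{q}, for polynomials as well as for linear combinations.

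\begin{corollary}\label{c_hirzebruch}
Let $n\ge3$. A polynomial in the Chern numbers is invariant under orientation preserving diffeomorphisms of simply connected smooth projective $n$-folds with ample canonical class if and only if it is a polynomial in the Euler characteristic and the Pontryagin numbers.
\end{corollary}

In dimensions three and four the count can be expressed in topological terms alone. Set $\|M\|=b(M)$ if $n=3$, and $\|M\|=b(M)+|p_2(M)|$ if $n=4$.

\begin{corollary}\label{c_low}
Let $n\in\{3,4\}$ and let $b$ be sufficiently large. Among the manifolds $M$ with $\|M\|\le b$, the largest number of Chern vectors of canonically polarised structures on $M$ lies between two positive constant multiples of $b^2$. The largest number of volumes lies between two positive constant multiples of $b$.
\end{corollary}

Thus a positive proportion of the integers allowed by the inequality of Cascini and Tasin can occur as volumes on one $6$-manifold.

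The second Betti number of $M_k$ grows with $k$. For linear combinations, invariance already fails when $b_2=1$. The case $n=3$ of the next result is contained in \cite{WYW}.

\begin{theorem}\label{t_ci}
Let $n\ge 3$ and let $\phi$ be a rational linear combination of Chern numbers which is not a combination of the Euler and Pontryagin numbers.

Then there are smooth $n$-dimensional complete intersections $V$ and $V'$ in projective space, with ample canonical class and related by an orientation preserving diffeomorphism, such that $\phi(V)\ne\phi(V')$.
\end{theorem}

The varieties in Theorem \ref{t_main} are resolutions of complete intersections with many isolated singular points. The singularities are not canonical, which allows the resolution to have ample canonical class, and each of them costs a bounded amount of volume. Each point also contributes separately to the Chern vector and to the bordism class which controls the diffeomorphism type. We find pairs of singularities for which the second contributions agree and the first ones do not, and then choose between them independently at every point. The use of the pigeonhole principle on multidegrees goes back to \cite{LW82}, and the use of modified surgery for complete intersections to Kreck and Traving \cite[\S 8]{Kre99} (see also \cite{CN}).

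These results fall short of deciding the boundedness problems themselves. We do not address Kotschick's question on $c_1^3$ for arbitrary projective threefolds. Nor do we decide whether, for $n\ge5$, the volume is bounded on the canonically polarised structures of a fixed manifold (cf. \cite{CT18,BCT}). This is why $v$ appears in Theorem \ref{t_main}.

\section{Preliminary Results}

\subsection{Notations}
Varieties are defined over $\C$, and $n\ge3$ is fixed throughout. Let $s_i$ be the $i$-th power sum of the Chern roots, and give it weight $i$. The rational linear combinations of Chern numbers form the space $\mathcal C$ of polynomials of weight $n$ in $\Q[s_1,\dots,s_n]$. The Pontryagin numbers span the subspace $\mathcal P$ of the polynomials which only involve the $s_i$ with $i$ even. We put $\mathcal T=\mathcal P+\Q c_n$. We regard $\cv(X)$ as an element of the dual space $\mathcal C^*$, and we denote by $W\subseteq\mathcal C^*$ the annihilator of $\mathcal T$.

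\begin{lemma}\label{l_newton}
Let $o$ be the largest odd integer with $o\le n$.
\begin{enumerate}
\item We have $c_n=\gamma s_1^{n-o}s_o+Q$, where $\gamma\in\Q\setminus\{0\}$ and $Q$ does not involve $s_o$.
\item If $\phi\in\mathcal C\setminus\mathcal T$, then there is $\beta\in\Q$ such that $\phi-\beta c_n$ does not involve $s_o$, but involves $s_i$ for some odd $i<o$.
\item We have $\dim W=\delta$ and $c_1^n\notin\mathcal T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $o\ge3$ and $n-o\le1$, the only monomial of weight $n$ which contains $s_o$ is $s_1^{n-o}s_o$. It occurs in $c_n$ by the identity $\sum c_i=\exp(\sum(-1)^{i-1}s_i/i)$. This proves (1), and (2) and (3) follow at once.
\end{proof}

\subsection{Inequalities between Chern numbers}

\begin{theorem}[\cite{DS}]\label{t_DS}
There is a constant $C_0$, depending only on $n$, such that every Chern number of a smooth projective $n$-fold $X$ with $K_X$ ample has absolute value at most $C_0K_X^n$.
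\end{theorem}

The next statement is known; see \cite{Kot08, CT18}.

\begin{proposition}\label{p_low}
There is a constant $C_1$ such that, if $n\in\{3,4\}$ and $X$ is a canonically polarised structure on $M$, then $K_X^n\le C_1\|M\|$.
\end{proposition}
\begin{proof}
For $n=3$ this follows from the inequality of \cite{CT18} quoted above. Let $n=4$. We combine Yau's inequality $5c_1^2c_2\ge2c_1^4$ \cite{Yau77} with the Riemann--Roch theorem and the identity $p_2=c_2^2-2c_1c_3+2c_4$. This gives
$$\tfrac35c_1^4\le4c_1^2c_2-c_1^4=720\chi(\mathcal O_X)-3p_2-7c_1c_3+7c_4.$$
The numbers $\chi(\mathcal O_X)$, $c_4$ and $c_1c_3$ are fixed linear combinations of Hodge numbers \cite{LW90}, and so they are bounded by a multiple of $b(M)$.
\end{proof}

\subsection{Bordism and diffeomorphism}
Let $\xi$ be an oriented stable real vector bundle on a CW complex $B$. A \emph{$(B,\xi)$-manifold} is a smooth manifold $M$ with a map $g\colon M\to B$ and an isomorphism between the stable normal bundle $\nu_M$ and $g^*\xi$. We denote by $\Omega_{2n}(B,\xi)$ the bordism group of closed $(B,\xi)$-manifolds of dimension $2n$. Attaching cells of dimension at least $2n+2$ to $B$ does not change this group.

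\begin{theorem}[Kreck]\label{t_kreck}
Let $B$ be simply connected, and let $M$ and $M'$ be closed $(B,\xi)$-manifolds of dimension $2n\ge6$ whose maps to $B$ are $n$-connected. Assume that they have the same class in $\Omega_{2n}(B,\xi)$ and the same Euler characteristic. If $n$ is even, assume also that $S^n\times S^n$ is a connected summand of $M$.

Then there is an orientation preserving diffeomorphism $M\to M'$.
\end{theorem}
\begin{proof}
Replace $B$ by the $n$-th stage of the Moore--Postnikov factorisation of $\xi\colon B\to BSO$. Then $M$ and $M'$ become bordant normal $(n-1)$-smoothings in their common normal $(n-1)$-type, and \cite[Corollaries 3 and 4]{Kre99} apply. For the cancellation step see also \cite[Theorem 1.1]{CS11}.
\end{proof}

To check the last hypothesis we use the singularity
$$g=z_0^7+z_1^3+z_2^2+\dots+z_n^2.$$
Its Milnor number is $12$, and hence it is determined by its $13$-jet.

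\begin{lemma}\label{l_handle}
Let $n$ be even, and let $L_1,\dots,L_r$ be very ample line bundles on a smooth projective variety of dimension $n+r$. Assume that the zero scheme of some section of $\bigoplus L_j$ is, near one of its points, analytically isomorphic to the germ $\{g=0\}\subseteq(\C^{n+1},0)$.

Then $S^n\times S^n$ is a connected summand of the zero locus of any transverse section of $\bigoplus L_j$.
\end{lemma}
\begin{proof}
The transverse sections form a non-empty Zariski open set, so their zero loci are all diffeomorphic. Those which are close to the given section contain the Milnor fibre $F$ of $g$. The manifold $F$ is parallelisable and $(n-1)$-connected. Its intersection form is even and unimodular, of rank $12$ and signature $\pm8$ \cite{Bri66,Mil68}, and so it contains a hyperbolic plane.

By the Whitney trick, a standard basis of this plane is represented by two embedded $n$-spheres which meet transversally at one point. Their normal bundles are stably trivial and have Euler number zero. As $n$ is even, they are trivial. A regular neighbourhood of the two spheres is therefore $S^n\times S^n$ with a ball removed.
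\end{proof}

\section{Equivalent multidegrees}

A \emph{multidegree} is a finite sequence $m=(m_1,\dots,m_r)$ of positive integers. We set
$$\deg m=\prod_jm_j,\qquad\sigma_i(m)=\sum_j(m_j^i-1),\qquad\sigma(m)=(\sigma_1(m),\dots,\sigma_n(m)).$$
Under concatenation, $\deg$ is multiplicative and $\sigma$ is additive. We call $m$ \emph{admissible} if $\sigma_1(m)\ge n$. Appending entries preserves this property.

Let $V(m)\subseteq\PP^{n+r}$ be a smooth complete intersection of multidegree $m$. Its stable normal bundle is the restriction of
$$\xi_m=\nu_{\PP^{n+r}}\oplus\bigoplus_j\mathcal O(m_j).$$
Thus it defines a class $[V(m)]$ in $\Omega_{2n}(\PP^{n+r},\xi_m)=\Omega_{2n}(\PP^n,\xi_m)$. None of these data change when an entry $1$ is appended to $m$, because $\mathcal O(1)$ is the normal bundle of a hyperplane. We may therefore always assume that finitely many given multidegrees have the same length.

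\begin{definition}
Two multidegrees $m$ and $m'$ are \emph{equivalent} if there is an isomorphism $\xi_m|_{\PP^n}\to\xi_{m'}|_{\PP^n}$ of oriented stable real vector bundles which takes $[V(m)]$ to $[V(m')]$.
\end{definition}

Finally, we define $t(m)\in\Z^n$ and $\lambda(m)\in\mathcal C^*$ by
$$t_i(m)=n+(-1)^i-\sigma_i(m),\qquad\lambda(m)(\phi)=-\deg m\cdot\phi(t(m)).$$
We will see in Proposition \ref{p_chern} that $\lambda(m)$ is the contribution to the Chern vector of a singular point of multidegree $m$. The main result of this section is the following.

\begin{theorem}\label{t_span}
The vectors $\lambda(m')-\lambda(m)$, where $m$ and $m'$ are equivalent admissible multidegrees, span a subspace of $\mathcal C^*$ which contains $W$.
\end{theorem}

The reason is that equivalence only depends, up to a bounded ambiguity, on the degree and on the even power sums, while the odd power sums can be changed freely.

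\subsection{Bounding the number of classes}

\begin{lemma}\label{l_finite}
There is an integer $\tau$, depending only on $n$, such that the multidegrees with given degree and given $\sigma_i$ for all even $i\le n$ fall into at most $\tau$ equivalence classes.
\end{lemma}
\begin{proof}
The given $\sigma_i$ determine the Pontryagin character of $\xi_m|_{\PP^n}$. Hence they determine its class in $\widetilde{KO}(\PP^n)$ up to the finite torsion subgroup. Fix one of these classes $\xi$, and choose an oriented isomorphism $\xi_m|_{\PP^n}\cong\xi$ for each $m$ which gives rise to it.

The homomorphism $\Omega_{2n}(\PP^n,\xi)\to H_{2n}(\PP^n,\Z)=\Z$ takes $[V(m)]$ to $\deg m$. By the Atiyah--Hirzebruch spectral sequence, its kernel has order at most $\prod_{i=1}^n|\pi_{2i}^s|$, where $\pi_*^s$ denotes the stable homotopy groups of spheres. This bound is finite and does not depend on $\xi$.
\end{proof}

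\subsection{Changing one power sum}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$.

\begin{lemma}\label{l_pairs}
There are a positive integer $\rho$ and, for $i=1,\dots,n$, multidegrees $u_i$ and $u_i'$ of the same length and the same degree, such that
$$\sigma(u_i')-\sigma(u_i)=\rho\,\epsilon_i.$$
Moreover, the vectors $\sigma(m)$ with $m$ admissible are Zariski dense in $\Q^n$.
\end{lemma}
\begin{proof}
The differences $\sigma(u')-\sigma(u)$ with $\deg u=\deg u'$ form a subgroup $\Gamma\subseteq\Z^n$. Suppose that a linear form with coefficients $a_1,\dots,a_n$ vanishes on $\Gamma$, and let $q(x)=\sum a_i(x^i-1)$. Comparing the multidegrees $(x^2)$ and $(x,x)$, we get $q(x^2)=2q(x)$ for all positive integers $x$. Hence $q=0$. Thus $\Gamma$ has finite index, and we take $\rho$ to be this index.

It follows that the monoid of all the vectors $\sigma(m)$ contains a basis of $\Q^n$, and so it is Zariski dense. The vectors of the admissible multidegrees contain a translate of this monoid.
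\end{proof}

\begin{proof}[Proof of Theorem \ref{t_span}]
Let $\phi\in\mathcal C$ vanish on all the vectors in the statement. It is enough to show that $\phi\in\mathcal P$. If not, then $\partial\phi/\partial s_i\ne0$ for some odd $i$.

Given an admissible multidegree $m$ and $0\le j\le n\tau$, let $m^{(j)}$ be the concatenation of $m$, of $n\tau-j$ copies of $u_i$ and of $j$ copies of $u_i'$. These multidegrees are admissible and have the same degree, and
$$t(m^{(j)})=t(m^{(0)})-j\rho\,\epsilon_i.$$
By Lemma \ref{l_pairs} we may choose $m$ so that $\partial\phi/\partial s_i$ does not vanish at $t(m^{(0)})$. Then $\lambda(m^{(j)})(\phi)$ is a non-constant polynomial in $j$ of degree at most $n$. So it takes more than $\tau$ values for $0\le j\le n\tau$.

On the other hand, since $i$ is odd, Lemma \ref{l_finite} shows that the $m^{(j)}$ lie in at most $\tau$ equivalence classes. By assumption, $\lambda(m^{(j)})(\phi)$ only depends on the class of $m^{(j)}$. This is a contradiction.
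\end{proof}

\subsection{Prescribing all the power sums}
The next lemma is only needed for Theorem \ref{t_ci}.

\begin{lemma}\label{l_realise}
There is a non-empty open set $U\subseteq\{y\in\R^n\mid y_1<0\}$ with the following property. For any $y^0,\dots,y^\tau\in U\cap\Q^n$ there are a positive integer $\Lambda$ and multidegrees $m^{(0)},\dots,m^{(\tau)}$ of the same degree, each with an entry at least $7$, such that
$$n+1-\sigma_i(m^{(j)})=\Lambda^iy^j_i\qquad\text{for all $i$ and $j$.}$$
\end{lemma}
\begin{proof}
Write $xu$ for the multidegree obtained by multiplying every entry of $u$ by $x$. Since $u_i$ and $u_i'$ have the same length, $xu_i$ and $xu_i'$ have the same degree, and
$$\sigma(xu_i')-\sigma(xu_i)=\rho x^i\epsilon_i.$$
Fix $a\ge0$ with $a\equiv-(n+1)\pmod\rho$. For $J\ge3$, let $m_J$ consist of $a$ entries equal to $\rho$, together with $2^n\rho$ copies of each of the multidegrees $2^hu_i$ and $2^hu_i'$, for $1\le i\le n$ and $0\le h\le J$. Then $\sigma_i(m_J)\equiv n+1\pmod\rho$. Moreover $2^{-iJ}\sigma_i(m_J)$ converges to some $\eta_i\ge1$ as $J\to\infty$.

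We claim that if $z\in\Z^n$ satisfies $|z_i|\le2^{iJ}$ for all $i$, then there is a multidegree $m$ with $\deg m=\deg m_J$ and $\sigma(m)=\sigma(m_J)+\rho z$. Indeed, write $|z_i|=\sum_{h=0}^Jd_{ih}2^{ih}$ with $0\le d_{ih}<2^i$. If $z_i>0$, replace $d_{ih}$ copies of $2^hu_i$ in $m_J$ by copies of $2^hu_i'$. If $z_i<0$, do the opposite. The result has the required properties, and it has an entry at least $2^J\ge 7$.

Let $U$ be the set defined by $|y_i+\eta_i|<1$ for all $i$. Given the points $y^j$, choose a positive integer $D$ with $Dy^j_i\in\rho\Z$ for all $i$ and $j$. Let $\Lambda$ be the least multiple of $D$ with $\Lambda\ge2^J$. The numbers
$$z^j_i=\frac{n+1-\Lambda^iy^j_i-\sigma_i(m_J)}{\rho}$$
are integers, and $2^{-iJ}|z_i^j|$ tends to $|y^j_i+\eta_i|/\rho<1$. For large $J$, the claim applied to $z^j$ gives $m^{(j)}$.
\end{proof}

\section{Proof of the main results}

\subsection{Complete intersections in a blow-up}\label{s_construction}
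Fix positive integers $r$ and $\mu$, and set $N=n+r$ and $d=\mu+N+13$. Let $\mm=(m^1,\dots,m^\ell)$, with $\ell\ge1$, be a list of admissible multidegrees of length $r$ whose entries are at most $\mu$.

Let $P_0=\PP^1\times\PP^{N-1}$. Denote by $f$ and $h$ the pull-backs of the hyperplane classes of the two factors, and let $A=\ell f+h$. Choose distinct points $x_1,\dots,x_\ell$ on a curve $\PP^1\times\{\mathrm{pt}\}$. Let $P\to P_0$ be the blow-up of these points, with exceptional divisors $E_1,\dots,E_\ell$. We use the same symbol for a class on $P_0$ and for its pull-back.

\begin{lemma}\label{l_ample}
Let $c$ and $b_1,\dots,b_\ell$ be integers with $1\le b_q<c$ for all $q$. Then $cA-\sum b_qE_q$ is very ample on $P$.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\dots,\ell\}$, the reduced scheme $\{x_q\mid q\in S\}$ is cut out by linear forms on $\PP^{N-1}$ and by one form of degree $|S|\le\ell$ on $\PP^1$. Hence $A-\sum_{q\in S}E_q$ is base point free. The given class is the sum of the base point free classes
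$$G_u=A-\sum_{b_q\ge u}E_q,\qquad u=1,\dots,c.$$
The morphisms defined by $G_c=A$ and $G_1=A-\sum E_q$ together embed $P$. So $G_1+G_c$ is very ample, and the lemma follows.
\end{proof}

In particular, the classes
$$D_j=dA-\sum_{q=1}^\ell m^q_jE_q,\qquad j=1,\dots,r,$$
are very ample. Let $X(\mm)\subseteq P$ be the intersection of general members of $|D_1|,\dots,|D_r|$. Let $Y_\ell\subseteq P_0$ be the intersection of $r$ general members of $|dA|$. Both are smooth of dimension $n$. By the Lefschetz theorem the inclusion $X(\mm)\subseteq P$ is $n$-connected, and so $X(\mm)$ is simply connected.

\begin{proposition}\label{p_chern}
The canonical class of $X=X(\mm)$ is ample, and
$$\cv(X)=\cv(Y_\ell)+\sum_{q=1}^\ell\lambda(m^q).$$
Moreover, $K_X^n$ and $b(X)$ are at most $C_2\ell$, where $C_2$ depends only on $n$, $r$ and $\mu$.
\end{proposition}
\begin{proof}
By adjunction, $K_X$ is the restriction of
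$$K_P+\sum_jD_j=(N\ell-2)f+(rd-N)A-\sum_q(\sigma_1(m^q)-n+1)E_q.$$
Since the $m^q$ are admissible, we have $1\le\sigma_1(m^q)-n+1\le r\mu<rd-N$. So this class is ample by Lemma \ref{l_ample}.

Let $e_q=-E_q$. Then $e_q^N=-1$. The product of $e_q$ with $e_{q'}$ for $q'\ne q$, or with a class of positive degree from $P_0$, is zero. We have $c(P)=c(P_0)\prod_q(1-e_q)(1+e_q)^N$ and $D_j=dA+\sum_qm^q_je_q$. Therefore
$$s_i(X)=\Big(s_i(P_0)-r(dA)^i+\sum_qt_i(m^q)e_q^i\Big)\Big|_X$$
and
$$[X]=(dA)^r+\sum_q\deg m^q\cdot e_q^r.$$
For every $\phi\in\mathcal C$ this gives $\phi(X)=\phi(Y_\ell)-\sum_q\deg m^q\cdot\phi(t(m^q))$, which is the stated formula.

Since $f^2=0$, the Chern numbers of $Y_\ell$ are polynomials of degree at most one in $\ell$. There are finitely many possibilities for each $\lambda(m^q)$. Hence all the Chern numbers of $X$ are $O(\ell)$, including $K_X^n$ and the Euler characteristic. For $i<n$ we have
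$$b_{2n-i}(X)=b_i(X)=b_i(P)=O(\ell).$$
Thus $b_n(X)=O(\ell)$ as well.
\end{proof}

\begin{proposition}\label{p_diffeo}
Let $\mm$ and $\mm'$ be two lists as above, of the same length $\ell$, such that $m^q$ is equivalent to $m'^q$ for every $q$. Assume that $X(\mm)$ and $X(\mm')$ have the same Euler characteristic.

Then there is an orientation preserving diffeomorphism between $X(\mm)$ and $X(\mm')$.
\end{proposition}
\begin{proof}
As a smooth manifold, $P$ is the connected sum of $P_0$ and of $\ell$ copies of $\PP^N$ with the opposite orientation. Under this identification, $-E_q$ is the hyperplane class of the $q$-th copy. Let $Z$ be the trace of the connected sum. It is obtained from
$$(P_0\sqcup\PP^N\sqcup\dots\sqcup\PP^N)\times[0,1]$$
by attaching $\ell$ handles of index one to the upper boundary, which then becomes $P$. So $Z$ is homotopy equivalent to $P_0$ with $\ell$ copies of $\PP^N$ attached to it, each at one point. We may assume that the attaching point of each copy lies in a linear subspace $\PP^n$. Let $B$ be the union of $P_0$ and of these $\ell$ subspaces. Up to homotopy, $Z$ is obtained from $B$ by attaching cells of dimension at least $2n+2$. It is also obtained from $P$ by attaching cells of dimension $2N$.

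Let $\mathcal L_j$ be the complex line bundle on $Z$ which restricts to $\mathcal O(dA)$ on $P_0$ and to $\mathcal O(m^q_j)$ on the $q$-th copy of $\PP^N$. Its restriction to $P$ is $\mathcal O(D_j)$. We set
$$\xi_{\mm}=\nu_Z\oplus\bigoplus_j\mathcal L_j.$$
The equations of $X(\mm)$, of $Y_\ell$ and of the $V(m^q)$ form a transverse section of $\bigoplus\mathcal L_j$ over $\partial Z$. Extend it to a smooth transverse section over $Z$. The zero locus is a bordism whose stable normal bundle is the restriction of $\xi_\mm$. Hence
\begin{equation}\label{e_bordism}
[X(\mm)]=[Y_\ell]-\sum_{q=1}^\ell[V(m^q)]\quad\text{in }\Omega_{2n}(Z,\xi_\mm)=\Omega_{2n}(B,\xi_\mm).
\end{equation}
Here $[V(m^q)]$ comes from the $q$-th copy of $\PP^n$, over which $\xi_\mm$ is $\xi_{m^q}$, and the sign records the reversal of orientation. The map $X(\mm)\to Z$ is $n$-connected, and therefore so is its lift $X(\mm)\to B$. The same statements hold for $\mm'$, with the same $B$ and $Y_\ell$.

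The bundles $\xi_\mm$ and $\xi_{\mm'}$ coincide over $P_0$. By assumption, over the $q$-th copy of $\PP^n$ there is an oriented isomorphism between them which takes $[V(m^q)]$ to $[V(m'^q)]$. Since $SO$ is connected, we may deform this isomorphism so that it agrees at the attaching point with the identification over $P_0$. We obtain an isomorphism $\xi_\mm|_B\cong\xi_{\mm'}|_B$. By \eqref{e_bordism}, it takes $[X(\mm)]$ to $[X(\mm')]$.

It remains to check the last hypothesis of Theorem \ref{t_kreck} when $n$ is even. Take a point of $P\setminus\bigcup E_q$ with local coordinates $z_0,\dots,z_n,\zeta_1,\dots,\zeta_{r-1}$. The class $D_j-13A$ is base point free by Lemma \ref{l_ample}, so $D_j$ separates $13$-jets at this point. Choose sections of $D_1,\dots,D_r$ whose $13$-jets are $\zeta_1,\dots,\zeta_{r-1}$ and $g$. Their common zero scheme is locally isomorphic to $\{g=0\}$. By Lemma \ref{l_handle}, $S^n\times S^n$ is a connected summand of $X(\mm)$. Now Theorem \ref{t_kreck} gives the diffeomorphism.
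\end{proof}

\subsection{Proof of Theorem \ref{t_main}}\label{s_main}
By Theorem \ref{t_span}, after clearing denominators, there is a basis $w_1,\dots,w_\delta$ of $W$ in which every $w_i$ is a sum of vectors $\lambda(m')-\lambda(m)$, with $m$ and $m'$ admissible and equivalent. Write $\lambda(\mm)$ for the sum of $\lambda$ over the terms of a list $\mm$. Then, for each $i$, there are two lists $\mm_i$ and $\mm_i'$ of admissible multidegrees, of the same length $\ell_i$ and term by term equivalent, such that
$$w_i=\lambda(\mm_i')-\lambda(\mm_i).$$

\begin{proof}[Proof of Theorem \ref{t_main}]
Only finitely many multidegrees occur in these lists. We may assume that they have a common length $r$, and we let $\mu$ be their largest entry. These choices depend only on $n$.

For $a\in\{0,\dots,k\}^\delta$, let $\mm_a$ be the list which consists, for $i=1,\dots,\delta$ in turn, of $a_i$ copies of $\mm_i'$ followed by $k-a_i$ copies of $\mm_i$. All the lists $\mm_a$ have length $\ell=k\sum\ell_i$, and they are term by term equivalent. Let $X_a=X(\mm_a)$. By Proposition \ref{p_chern}, $K_{X_a}$ is ample, the numbers $K^n_{X_a}$ and $b(X_a)$ are $O(k)$, and
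$$\cv(X_a)=\cv(X_0)+\sum_ia_iw_i.$$
In particular, the $w_i$ are integral. Since $w_i(c_n)=0$, all the $X_a$ have the same Euler characteristic. By Proposition \ref{p_diffeo}, they are structures on one oriented manifold $M_k$. This proves (1).

If $C$ is as in (1) and $k=\lfloor v/C\rfloor\ge1$, then
$$|\Ch(M_k,v)|\ge(k+1)^\delta\ge(v/C)^\delta.$$
For the upper bound, choose $\delta$ Chern numbers whose images form a basis of $\mathcal C/\mathcal T$. On a fixed oriented manifold $M$, they determine the Chern vector. Thus Theorem \ref{t_DS} gives $|\Ch(M,v)|\le(2C_0v+1)^\delta$. After enlarging $C$, we obtain (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_hirzebruch}]
The Euler and Pontryagin numbers are invariant. Conversely, let $\Phi$ be an invariant polynomial on $\mathcal C^*$. We have to show that it is constant on the cosets of $W$.

We first check that the vectors $\lambda(m)$, with $m$ admissible, do not lie in an affine hyperplane. Suppose that $\deg m\cdot\phi(t(m))$ is constant for some $\phi\in\mathcal C$. The numbers $\phi(t(m))$ have bounded denominators and $\deg m$ is unbounded, so the constant is zero. Then $\phi=0$ by Lemma \ref{l_pairs}. Hence there are admissible multidegrees $m^{(0)},\dots,m^{(p(n))}$ such that the vectors $v_i=\lambda(m^{(i)})-\lambda(m^{(0)})$ form a basis of $\mathcal C^*$.

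Fix $j\le\delta$ and $k>\deg\Phi$. For $b\in\{0,\dots,k\}^{p(n)}$, consider the list formed by $b_i$ copies of $m^{(i)}$ and $k-b_i$ copies of $m^{(0)}$ for each $i$, followed by either $\mm_j$ or $\mm_j'$. We use the same $r$ and $\mu$ for all these lists. By Propositions \ref{p_chern} and \ref{p_diffeo}, the two choices give canonically polarised structures on the same manifold. Their Chern vectors are $x_b$ and $x_b+w_j$, where $x_b=x_0+\sum b_iv_i$.

So the polynomial $\Phi(x+w_j)-\Phi(x)$ vanishes at all the points $x_b$. As its degree is less than $k$, it is zero. A polynomial which is periodic under $w_j$ is constant in the direction of $w_j$, and the $w_j$ span $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_low}]
We have $\delta(3)=\delta(4)=2$. The upper bounds follow from Proposition \ref{p_low} and Theorem \ref{t_main}(2), since $K_X^n$ is a positive integer.

By Theorems \ref{t_main}(1) and \ref{t_DS} we have $\|M_k\|=O(k)$, and $M_k$ carries $(k+1)^2$ different Chern vectors. By Lemma \ref{l_newton}(3), $w_i(c_1^n)\ne0$ for some $i$. So $M_k$ also carries at least $k+1$ different volumes.
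\end{proof}

\subsection{Proof of Theorem \ref{t_ci}}
In this case there is only one multidegree to choose, so the condition on the Euler characteristic has to be solved directly.

\begin{proof}[Proof of Theorem \ref{t_ci}]
Let $o$, $\beta$ and $i$ be as in Lemma \ref{l_newton}, and let $\psi=\phi-\beta c_n$. Let $U$ be as in Lemma \ref{l_realise}. Choose $y\in U\cap\Q^n$ at which $\partial\psi/\partial s_i\ne0$.

Let the $i$-th coordinate vary through rational numbers close to $y_i$. Adjust the $o$-th coordinate so that $c_n$ keeps the value $c_n(y)$, and leave the other coordinates fixed. This is possible inside $U\cap\Q^n$ by Lemma \ref{l_newton}(1), because $y_1\ne0$. Since $\psi$ does not involve $s_o$, it takes infinitely many values on these points. Thus there are $y^0,\dots,y^\tau\in U\cap\Q^n$ with the same even coordinates, the same value of $c_n$ and pairwise distinct values of $\phi$.

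Let $\Lambda$ and $m^{(0)},\dots,m^{(\tau)}$ be given by Lemma \ref{l_realise}, and let $V_j=V(m^{(j)})$. If $H$ is the hyperplane class, then
$$s_l(V_j)=(n+1-\sigma_l(m^{(j)}))H^l=\Lambda^ly^j_lH^l\qquad\text{for }l=1,\dots,n.$$
So $K_{V_j}$ is ample, because $y_1^j<0$. Moreover, for every $\theta\in\mathcal C$,
$$\theta(V_j)=\Lambda^n\deg m^{(0)}\cdot\theta(y^j).$$
Hence the $V_j$ have the same Euler characteristic and pairwise distinct values of $\phi$.

By Lemma \ref{l_finite}, two of the $m^{(j)}$ are equivalent. The inclusions of the $V_j$ in projective space are $n$-connected, and so are their homotopy lifts to $\PP^n$. Each $m^{(j)}$ has an entry at least $7$. So, when $n$ is even, Lemma \ref{l_handle} applies to the affine equations $\zeta_1=\dots=\zeta_{r-1}=g(z)=0$. By Theorem \ref{t_kreck}, the two corresponding complete intersections are related by an orientation preserving diffeomorphism.
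\end{proof}

\end{document}
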